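\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Continuity of Monge--Amp\`ere potentials on threefolds]{Continuity of Monge--Amp\`ere potentials on threefolds. What happens on the null locus?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\theta$ be a real-analytic, semipositive and big $(1,1)$-form on a compact K\"ahler threefold. We prove that the bounded solutions of $(\theta+dd^c\varphi)^3=F\omega^3$, with $F\in L^p$ and $p>1$, are continuous everywhere, and that every $\theta$-plurisubharmonic function is a decreasing limit of continuous ones. The class of $\theta$ need not be the pullback of a K\"ahler class. The same conclusions hold in every dimension for a nef and big class whose restriction to its null locus has a real-analytic semipositive representative of rank at most one. In particular they hold for every smooth semipositive and big form whose null locus is a curve.
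\end{abstract}

\maketitle

\section{Main results}

We prove two continuity theorems for degenerate complex Monge--Amp\`ere equations. Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, and $\theta$ is a smooth closed real $(1,1)$-form on $X$.

\begin{thm}\label{threefolds}
Let $n=3$, and let $\theta$ be real-analytic and semipositive, with $\int_X\theta^3>0$. If $p>1$ and $0\leq F\in L^p(X)$, then every bounded $\theta$-plurisubharmonic solution of
$$
(\theta+dd^c\varphi)^3=F\omega^3
$$
is continuous on $X$.
\end{thm}

\begin{thm}\label{curves}
Let $n$ be arbitrary, and let the class of $\theta$ be nef and big, with null locus $\Nul$ of dimension at most one. Then these three conditions are equivalent.
\begin{enumerate}
\item There is a bounded $\theta$-plurisubharmonic function on $X$.
\item There is a function $h\colon\Nul\to\R$ which, on the normalization of each component of $\Nul$, is smooth and satisfies $\theta+dd^ch=0$.
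\item All Monge--Amp\`ere potentials of $\theta$ are continuous on $X$.
\end{enumerate}
In particular, all three hold if $\theta$ is semipositive.
\end{thm}

Such equations produce the K\"ahler--Einstein metrics of singular varieties. For K\"ahler forms their solutions are continuous by Ko\l odziej's theorem \cite{Kol}. For semipositive and big forms, Eyssidieux, Guedj and Zeriahi \cite{EGZ09} obtained bounded solutions, and showed that continuity would follow from an approximation property. Theorem~\ref{threefolds} solves this continuity problem in dimension three for real-analytic forms. We do not solve it for all smooth forms on threefolds; the remaining case is described at the end of the paper.

Both theorems come from the following approximation result.

\begin{thm}\label{approximation}
Let the class of $\theta$ be nef and big. Assume that it is analytic on its null locus $\Nul$, and of rank at most one there. Then:
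\begin{enumerate}
\item For every $\theta$-plurisubharmonic function $u$ and every continuous function $f>u$ there is a continuous $\theta$-plurisubharmonic function $g$ with $u<g<f$.
\item The envelope $P_\theta(f)$ of every continuous function $f$ is continuous.
\item All Monge--Amp\`ere potentials of $\theta$ are continuous.
\end{enumerate}
The assumption on the rank holds automatically if $\dim\Nul\leq2$.
\end{thm}

\begin{cor}\label{keel}
Let $L$ be a nef and big line bundle on a smooth projective threefold. If the restriction of $L$ to its reduced null locus is semiample, then the conclusions of Theorem~\ref{approximation} hold for every smooth form $\theta\in c_1(L)$.
\end{cor}

In positive characteristic, Keel \cite{Keel} proved that the hypothesis of the corollary makes $L$ semiample, and he showed that this fails over $\mathbb C$. The corollary says that the consequences of semiampleness for continuity of metrics survive.

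Here are the definitions. We write $dd^c=\frac{i}{\pi}\partial\bar\partial$. A function is \emph{$\theta$-plurisubharmonic} ($\theta$-psh) if its sum with any local potential of $\theta$ is plurisubharmonic. Continuous functions are always real-valued. The \emph{envelope} $P_\theta(f)$ is the largest $\theta$-psh function below $f$. The class $\{\theta\}$ is \emph{nef and big} if it is a limit of K\"ahler classes and $\int_X\theta^n>0$. Its \emph{null locus} $\Nul$ is the union of the irreducible subvarieties $V$ of positive dimension with $\int_V\theta^{\dim V}=0$. It is a proper analytic subset of $X$, by \cite{CT}. If $0\leq F\in L^p$, $p>1$, and $\int_XF\omega^n=\int_X\theta^n$, then by \cite{BEGZ} there is a unique $\theta$-psh function $\varphi$ with $\sup\varphi=0$ whose non-pluripolar Monge--Amp\`ere measure is $F\omega^n$. We call these functions the \emph{Monge--Amp\`ere potentials} of $\theta$.

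We say that $\{\theta\}$ is \emph{analytic on $\Nul$} if there is a function $h\colon\Nul\to\R$ with the following property. For every holomorphic map $\phi$ from a compact connected complex manifold into $\Nul$, the function $h\circ\phi$ is smooth, and the form
$$
\theta_\phi:=\phi^*\theta+dd^c(h\circ\phi)
$$
is real-analytic and semipositive. If moreover $\theta_\phi\wedge\theta_\phi=0$ for all $\phi$, we say that the class has \emph{rank at most one} on $\Nul$. No positivity of $\theta$ itself is required away from $\Nul$.

Let us recall what was known. Monge--Amp\`ere potentials are locally H\"older continuous outside $\Nul$, see \cite{DDGHKZ}. Global continuity for semipositive and big forms was stated in \cite{EGZ11}, but the proof was incomplete, as the corrigendum to that paper explains. For pullbacks of K\"ahler forms from singular spaces it was established, in various degrees of generality, in \cite{DZ,CGZ,GGZ,CC}. Recently Dang, Zhang and Zhou \cite{DZZ} proved it for all smooth semipositive and big forms on surfaces. Theorem~\ref{curves} contains this statement. We know of no earlier general result for threefolds without a pullback assumption, and Section~\ref{S5} gives an example in which that assumption fails. For semipositive and big forms one cannot in general ask for smooth approximants \cite{Smooth}.

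Our strategy has a parallel in the work of Azagra and Stolyarov \cite{AS}. They show that lines in the graph are the only obstruction to fine approximation of a convex function from above. Along a line the approximant is rigid. Where there are no lines, they make a rough local improvement, dilute it by a convex combination, and patch by maxima with margins that shrink towards the boundary. We use a similar scheme, though none of their theorems. The part of the lines is played by the directions in $\Nul$ along which the form vanishes. Bounded $\theta$-psh functions are constant in these directions, and in rank one this rigidity makes approximation on $\Nul$ a linear problem. Convex combinations and maxima then carry the approximation from $\Nul$ to $X$.

Section~\ref{S2} carries out the passage from a divisor to the ambient manifold, with no restriction on the rank. Section~\ref{S3} constructs the approximations on the divisor. Theorem~\ref{approximation} is proved in Section~\ref{S4}, and the other results in Section~\ref{S5}.

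\section{Approximation near a divisor}\label{S2}

In this section and the next, $Z=Z_1\cup\dots\cup Z_l$ is a nonempty simple normal crossing divisor in $X$. We assume that $\{\theta\}-\sum a_i\{Z_i\}$ is a K\"ahler class for some $a_i>0$, and we take $\omega$ in this class. Let $s_i$ be a section defining $Z_i$. We can choose Hermitian norms with $|s_i|\leq1$ so that
$$
\psi:=\sum_ia_i\log|s_i|\qquad\text{satisfies}\qquad\theta+dd^c\psi=\omega\ \text{ on }X\setminus Z.
$$
Put $m=\min_i|s_i|$, $a=\min_ia_i$ and $A=\sum_ia_i$. The function $m$ is comparable to $\dist(\cdot,Z)$, and
\begin{equation}\label{psi}
A\log m\leq\psi\leq a\log m\leq0.
\end{equation}
A real function on $Z$ is called $\theta$-psh if it is so on each $Z_i$. We write $M_ru(x)$ for the maximum of $u$ on the closed geodesic ball of center $x$ and radius $r$.

\begin{defn}\label{well}
A bounded $\theta$-psh function $u$ on $X$ is \emph{well approximable on $Z$} if there are $N\geq1$, $\lambda_0\in(0,1)$, and $\theta$-psh functions $v_r$ on $Z$, defined for small $r>0$, such that:
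\begin{enumerate}
\item the $v_r$ are uniformly bounded and have Lipschitz constants $O(r^{-N})$;
\item for every continuous function $W$ on $Z$ with $W\geq u$ on $Z$,
$$
u-o(1)\leq v_r\leq(1-\lambda_0)W+\lambda_0M_ru+o(1)
$$
uniformly on $Z$, as $r\to0$.
\end{enumerate}
\end{defn}

\begin{thm}\label{transfer}
Let $u$ be well approximable on $Z$, and let $f>u$ be continuous on $X$. Then there is a continuous $\theta$-psh function $g$ on $X$ with $u<g<f$.
\end{thm}

We need two lemmas. The first is a quantitative form of the regularization argument of B\l ocki and Ko\l odziej \cite{BK}; see also \cite{Dem}. Set $\tau(r)=1/\log(1/r)$.

\begin{lem}\label{rough}
Let $(Y,\omega)$ be a compact K\"ahler manifold with a smooth closed real $(1,1)$-form $\theta$, and let $B>0$. There are $C_0,r_0>0$ such that every $\theta$-psh function $u$ on $Y$ with $|u|\leq B$ has the following properties.
\begin{enumerate}
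\item If $0<r\leq R\leq r_0$ and $0\leq\lambda\leq1$, then
$$
M_{2r^\lambda R^{1-\lambda}}u\leq\lambda M_ru+(1-\lambda)M_Ru+C_0\tau(R).
$$
\item If $0<r\leq r_0$, there is a continuous function $u_r$ such that
$$
|u_r-M_ru|\leq C_0\tau(r)\quad\text{and}\quad\theta+dd^cu_r\geq-C_0\tau(r)\omega.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Take finitely many coordinate balls $B_j''\subset B_j'\subset B_j$, concentric and of radii $1,2,4$, such that the $B_j''$ cover $Y$. Write $\theta=dd^cg_j$ on $B_j$. For $x\in\overline{B_j'}$ and $0<r\leq1$, put
$$
h_j(x,r)=\max_{|z|\leq r}(u+g_j)(x+z)-g_j(x).
$$
This function is bounded, it is nondecreasing and convex in $\log r$, and it is continuous and $\theta$-psh in $x$. By convexity, its slope on $[\log r,\log\Lambda r]$ is at most its slope on $[\log r,0]$. Thus
$$
0\leq h_j(x,\Lambda r)-h_j(x,r)\leq C\tau(r)\log\Lambda\qquad(1<\Lambda\leq1/r).
$$
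Geodesic balls and coordinate balls are comparable, and $g_j$ is smooth. So, for small $r$,
$$
|h_j(x,r)-M_ru(x)|\leq C_1\tau(r).
$$
Now (1) follows from the convexity of $h_j$ in $\log r$.

For (2), take smooth functions $\chi_j\colon Y\to[-1,0]$, equal to $0$ on $B_j''$ and to $-1$ outside a compact subset of $B_j'$. Define
$$
u_r(x)=\max\{h_j(x,r)+3C_1\tau(r)\chi_j(x)\colon x\in B_j'\}.
$$
The $j$-th function does not attain this maximum near $\partial B_j'$. Hence $u_r$ is continuous and has the stated properties.
\end{proof}

The second lemma extends Lipschitz $\theta$-psh functions from $Z$ with no loss of positivity. The patching is of Richberg's type \cite{Richberg}, but its margin comes from $\psi$ and vanishes on $Z$. When $Z$ is smooth and has a holomorphic tubular neighborhood, a related construction appears in \cite{Koike1}.

\begin{lem}\label{extension}
For every $B>0$ there are $c_0,C,\gamma>0$ with the following property. Let $v$ be a $\theta$-psh function on $Z$ which is $H$-Lipschitz, with $H\geq1$ and $|v|\leq B$. Then $v$ extends to a continuous $\theta$-psh function $V$ on $\{m<c_0H^{-2}\}$ such that
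$$
|V(x)-v(p)|\leq Cm(x)^\gamma
$$
whenever $p$ is a point of $Z$ nearest to $x$.
\end{lem}

\begin{proof}
Take finitely many concentric coordinate polydiscs $P_j''\Subset P_j'\Subset P_j$ such that the $P_j''$ cover $Z$, and each $Z_i$ either misses $P_j$ or meets it in a coordinate hyperplane. Write $\theta=dd^cg_j$ on $P_j$. Let $\chi_j\colon X\to[-1,0]$ be smooth, equal to $0$ on $P_j''$ and to $-1$ outside a compact subset of $P_j'$.

For each pair $\kappa=(i,j)$ with $Z_i\cap P_j\neq\varnothing$, let $\pi_\kappa\colon P_j\to Z_i$ be the coordinate projection, and set
$$
v_\kappa=(v+g_j)\circ\pi_\kappa-g_j,\qquad\psi_\kappa=\psi+\sigma(\chi_j-\log|s_i|).
$$
The form $dd^c\log|s_i|$ is bounded on $X\setminus Z$. So we can fix $\sigma\in(0,a)$ small enough that all the $\psi_\kappa$ are $\theta$-psh there. With $b=1/(2A)$, the function
$$
V_\kappa=\frac1b\log\big(e^{bv_\kappa}+e^{b\psi_\kappa}\big)
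$$
is continuous and $\theta$-psh on $P_j\setminus Z$. We use it only on the open set
$$
D_\kappa=\{x\in P_j'\setminus Z\colon|s_i(x)|<e\,m(x)\}.
$$
For $x\in\overline{D_\kappa}$, both $\pi_\kappa(x)$ and any nearest point $p\in Z$ lie within distance $Cm(x)$ of $x$. Hence
\begin{equation}\label{close}
|v_\kappa(x)-v(p)|\leq CHm(x).
\end{equation}

If $m(x)>0$ is small enough, there is a pair $\kappa_0=(i,j)$ with $x\in P_j''$ and $|s_i(x)|=m(x)$. Then $x\in D_{\kappa_0}$ and $\psi_{\kappa_0}(x)=\psi(x)-\sigma\log m(x)$. By \eqref{psi}, $e^{b\psi_{\kappa_0}(x)}\geq m(x)^{1/2}$.

Suppose that $x\in\partial D_\kappa$ for some $\kappa=(i',j')$. Then $\chi_{j'}(x)=-1$ or $|s_{i'}(x)|=e\,m(x)$. In both cases $\psi_\kappa(x)\leq\psi_{\kappa_0}(x)-\sigma$. Together with \eqref{close}, this gives
$$
e^{bV_{\kappa_0}(x)}-e^{bV_\kappa(x)}\geq(1-e^{-b\sigma})m(x)^{1/2}-CHm(x).
$$
The right side is positive when $0<m(x)<c_0H^{-2}$, for a suitably small $c_0$. On this set the function
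$$
V(x)=\max\{V_\kappa(x)\colon x\in D_\kappa\}
$$
is therefore locally the maximum of finitely many continuous $\theta$-psh functions.

By \eqref{psi}, on $D_\kappa$ we have $0\leq V_\kappa-v_\kappa\leq Ce^{b\psi_\kappa}\leq Cm^\gamma$, where $\gamma=b(a-\sigma)<1/2$. Since $Hm\leq Cm^{1/2}$, the required estimate follows from \eqref{close}. In particular, setting $V=v$ on $Z$ gives a continuous function. It is $\theta$-psh because analytic sets are removable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Let $\mathcal C$ be the set of continuous $\theta$-psh functions $W$ on $X$ such that $W\geq u$ on $Z$. This set is not empty. Indeed, extend one of the $v_r$ to a function $V$ by Lemma~\ref{extension}. For small $d$ and large $C$, the function equal to $\max\{V,\psi+C\}$ on $\{m\leq d\}$ and to $\psi+C$ elsewhere is continuous and $\theta$-psh. After adding a constant, it belongs to $\mathcal C$.

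Choose $\eps>0$ such that $u\leq f_0:=f-3\eps$. Let $u_\rho$ and $C_0$ be given by Lemma~\ref{rough}, and put
$$
U_\rho=(1-t)u_\rho+t\psi,\qquad t=C_0\tau(\rho).
$$
For small $\rho$ this function is continuous and $\theta$-psh on $X\setminus Z$, and it tends to $-\infty$ at $Z$. Uniformly on $X\setminus Z$, as $\rho\to0$,
\begin{equation}\label{U}
U_\rho=M_\rho u+C_0\tau(\rho)\psi+o(1),\qquad u\leq M_\rho u\leq f_0+o(1).
\end{equation}

The main point is to prove that
\begin{equation}\label{delta}
\delta:=\inf_{W\in\mathcal C}\max_X(W-f_0)\leq0.
\end{equation}
Suppose that $\delta>0$. Fix $K\geq1$ with $C_0A/K\leq\delta/4$, and put $c=1/(4N)$. Define $\lambda_1\in(0,1)$ by
$$
c=\lambda_1K+(1-\lambda_1)c/2,
$$
and let $\lambda=\lambda_0\lambda_1$. Having fixed these numbers, take any $W\in\mathcal C$. For small $d>0$ set $r=d^c$ and $\rho=d^K$. The terms $o(1)$ below are uniform in the point and refer to $d\to0$.

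The Lipschitz constant of $v_r$ is $O(d^{-1/4})$. So for small $d$, Lemma~\ref{extension} extends $v_r$ to a continuous $\theta$-psh function $V$ on $\{m<2d\}$. Let $m(x)<2d$, and let $p\in Z$ be nearest to $x$. Then
$$
V(x)=v_r(p)+o(1)\leq(1-\lambda_0)W(x)+\lambda_0M_{2r}u(x)+o(1).
$$
The function $u-W$ is upper semicontinuous and nonpositive on $Z$. Hence $M_{\sqrt r}u(x)\leq W(x)+o(1)$. Since $r=\rho^{\lambda_1}(\sqrt r)^{1-\lambda_1}$, Lemma~\ref{rough}(1) gives
$$
M_{2r}u(x)\leq\lambda_1M_\rho u(x)+(1-\lambda_1)W(x)+o(1).
$$
Combining the two estimates, we get
\begin{equation}\label{V}
V\leq(1-\lambda)W+\lambda M_\rho u+o(1)\quad\text{on }\{m<2d\}.
\end{equation}

On $\{m\geq d\}$ we have $C_0\tau(\rho)\psi\geq-C_0A/K\geq-\delta/4$, by \eqref{psi}. So \eqref{U} and \eqref{V} show that, for small $d$,
$$
V-\lambda\delta/2<(1-\lambda)W+\lambda U_\rho\quad\text{on }\{d\leq m<2d\}.
$$
Consequently
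$$
W'=\begin{cases}\max\{V-\lambda\delta/2,\ (1-\lambda)W+\lambda U_\rho\}&\text{on }\{m<2d\},\\ (1-\lambda)W+\lambda U_\rho&\text{on }\{m>d\}\end{cases}
$$
is well defined. It equals $V-\lambda\delta/2$ near $Z$, so it is continuous and $\theta$-psh on $X$. By \eqref{U}, \eqref{V} and Definition~\ref{well},
\begin{align*}
W'-f_0&\leq(1-\lambda)\max_X(W-f_0)+o(1)&&\text{on }X,\\
W'&\geq u-\lambda\delta/2-o(1)&&\text{on }Z.
\end{align*}
Adding a constant of size $\lambda\delta/2+o(1)$ to $W'$ produces an element of $\mathcal C$. Letting $d\to0$, we obtain
$$
\delta\leq(1-\lambda)\max_X(W-f_0)+\lambda\delta/2.
$$
The number $\lambda$ does not depend on $W$. Taking the infimum over $W$ gives $\delta\leq(1-\lambda/2)\delta$, which is impossible. This proves \eqref{delta}.

Now choose $W\in\mathcal C$ with $W\leq f_0+\eps$. We have $W+\eps>u$ on an open neighborhood of $Z$. By \eqref{U}, for small $\rho$ we have $U_\rho+\eps>u$ outside this neighborhood, and $U_\rho\leq f_0+\eps$ everywhere. The function $g=\max\{W,U_\rho\}+\eps$ has the required properties.
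\end{proof}

\section{Approximation on the divisor}\label{S3}

We keep the assumptions made at the beginning of Section~\ref{S2}.

\begin{thm}\label{divisor}
Assume that the restriction of $\theta$ to each $Z_i$ is real-analytic and semipositive, and has square zero. Then every bounded $\theta$-psh function on $X$ is well approximable on $Z$.
\end{thm}

On each component we regularize by solving a linear equation. It is the resolvent equation of classical potential theory, and a linear relative of the Monge--Amp\`ere regularization of Berman \cite{Berman}. In dimension at least two it is overdetermined, and it is solvable because of the rigidity along the kernel of $\theta$. For the geometry behind this rigidity, in the case of smooth functions, see Koike \cite{Koike2}.

\begin{lem}\label{resolvent}
Let $(Y,\omega)$ be a compact connected K\"ahler manifold of dimension $k\geq1$. Let $\theta\not\equiv0$ be a smooth closed semipositive $(1,1)$-form with $\theta\wedge\theta=0$, and let $\nu$ be the measure $\theta\wedge\omega^{k-1}$. For every bounded $\theta$-psh function $u$ and every $\beta\geq1$ there is $v\in C^1(Y)$ such that
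\begin{equation}\label{equation}
dd^cv=\beta(v-u)\theta.
\end{equation}
The function $v$ is $\theta$-psh and, with $C$ independent of $\beta$,
\begin{equation}\label{estimates}
u-\frac1\beta\leq v\leq\sup_Yu,\qquad\int_Y|v-u|\,d\nu\leq\frac C\beta,\qquad\|v\|_{C^1}\leq C\beta.
\end{equation}
\end{lem}

\begin{proof}
Consider the closed subspace
$$
\mathcal H=\{g\in W^{1,2}(Y,\R)\colon dg\wedge\theta=0\}
$$
and the Dirichlet form $\mathcal E(g,\xi)=\int_Yd\xi\wedge d^cg\wedge\omega^{k-1}$. We begin with two facts.
\begin{enumerate}
\item[(a)] If $g\in W^{1,2}$ and $dd^cg\wedge\theta=0$, then $g\in\mathcal H$.
\item[(b)] If $g\in\mathcal H$ and $\int g\,d\nu=0$, then $g\theta=dd^cw$ for some $w\in\mathcal H$.
\end{enumerate}
They are clear for $k=1$, so let $k\geq2$.

In (a), the integral $\int d\xi\wedge d^cg\wedge\theta\wedge\omega^{k-2}$ vanishes for smooth $\xi$. By density it vanishes for $\xi=g$. At each point we can write $\theta=i\zeta\wedge\bar\zeta$ with $\zeta$ of type $(1,0)$, and the integrand is then a positive multiple of $|\partial g\wedge\zeta|^2\omega^k$. So $\partial g\wedge\theta=0$ almost everywhere, and (a) follows by conjugation.

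In (b), let $w\in W^{2,2}$ solve the Poisson equation $dd^cw\wedge\omega^{k-1}=g\theta\wedge\omega^{k-1}$. The real $(1,1)$-form $\eta=dd^cw-g\theta$ is primitive and has $L^2$ coefficients. Since $g\theta$ is closed, approximating $w$ in $W^{2,2}$ by smooth functions and using Stokes' theorem gives
$$
\int_Y\eta^2\wedge\omega^{k-2}=\int_Yg^2\theta^2\wedge\omega^{k-2}=0.
$$
By the pointwise Hodge--Riemann relation, $\eta^2\wedge\omega^{k-2}$ is a negative multiple of $|\eta|^2\omega^k$. Thus $\eta=0$, and $w\in\mathcal H$ by (a).

Being bounded and $\theta$-psh, $u$ belongs to $W^{1,2}$. For $k\geq2$, the positive current $(\theta+dd^cu)\wedge\theta$ has mass $\int\theta^2\wedge\omega^{k-2}=0$, so it vanishes. Hence $u\in\mathcal H$, by (a).

By Poincar\'e's inequality, $\mathcal E(g,g)+\beta\int g^2d\nu$ is the square of an equivalent norm on $\mathcal H$. So there is $v\in\mathcal H$ with
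$$
\mathcal E(v,\xi)+\beta\int_Y(v-u)\xi\,d\nu=0\qquad\text{for all }\xi\in\mathcal H.
$$
The choice $\xi=1$ gives $\int(v-u)\,d\nu=0$. By (b), there is $w\in\mathcal H$ with $dd^cw=\beta(v-u)\theta$. Then $\mathcal E(v-w,\xi)=0$ for all $\xi\in\mathcal H$. Taking $\xi=v-w$, we see that $v-w$ is constant. This proves \eqref{equation}. Taking traces and iterating the elliptic $L^q$ estimates, we find that $v\in W^{2,q}$ for all finite $q$. In particular $v\in C^1$.

From \eqref{equation} we get
$$
dd^c(u-v)\geq\beta(u-v-1/\beta)\theta,\qquad dd^cv\geq\beta(v-\sup u)\theta.
$$
Test the traces of these inequalities against $\xi=(u-v-1/\beta)_+$ and $\xi=(v-\sup u)_+$, respectively. In both cases $\mathcal E(\xi,\xi)+\beta\int\xi^2d\nu\leq0$, so $\xi=0$. This proves the first part of \eqref{estimates} almost everywhere. It holds everywhere, because $u$ is at each point the limit of its averages over small balls. Therefore
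$$
\theta+dd^cv=\big(1+\beta(v-u)\big)\theta\geq0.
$$
The second estimate holds because $v-u\geq-1/\beta$ and $\int(v-u)\,d\nu=0$. The third holds because $v$ is uniformly bounded and its Laplacian is $O(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{divisor}]
Let $u$ be a bounded $\theta$-psh function on $X$. If $\theta\not\equiv0$ on $Z_i$, let $\nu_i$ be the measure $\theta\wedge\omega^{n-2}$ on $Z_i$. By analyticity and compactness, the order of vanishing of its density is bounded on $Z_i$. Taylor's formula and the equivalence of norms on polynomials of bounded degree give $c>0$ and $q\geq1$ such that
\begin{equation}\label{mass}
\nu_i\big(B_i(p,r)\big)\geq cr^q
\end{equation}
for all such $i$, all $p\in Z_i$ and all small $r$. Here $B_i$ denotes a geodesic ball in $Z_i$.

Put $\beta=r^{-q-1}$. If $\theta\not\equiv0$ on $Z_i$, let $v_{i,r}$ be the function on $Z_i$ given by Lemma~\ref{resolvent}. Otherwise $u$ is constant on $Z_i$, and we put $v_{i,r}=u$. Equation \eqref{equation} holds in both cases.

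\medskip
\noindent\emph{Step 1: the estimate on each component.} Let $W\geq u$ be continuous on $Z$, and let $\lambda_0=1/(2q+3)$. We claim that
\begin{equation}\label{component}
v_{i,r}\leq(1-\lambda_0)W+\lambda_0M_ru+o(1)\quad\text{uniformly on }Z_i.
\end{equation}
We may assume that $\theta\not\equiv0$ on $Z_i$. The density of $\nu_i$ is positive almost everywhere, so \eqref{estimates} shows that $v_{i,r}\to u$ in $L^1(Z_i)$. By Hartogs' lemma,
\begin{equation}\label{hartogs}
v_{i,r}\leq W+o(1)\quad\text{uniformly on }Z_i.
\end{equation}

Fix $p\in Z_i$. By \eqref{estimates} and \eqref{mass}, there is $y\in B_i(p,r)$ with $v_{i,r}(y)\leq u(y)+Cr$. The bound on the gradient then gives
$$
v_{i,r}\leq M_ru(p)+Cr\quad\text{on }B_i(y,r^{q+2}).
$$
On $B_i(y,\sqrt r)$ we have $v_{i,r}\leq W(p)+o(1)$, by \eqref{hartogs}. Since $r=(r^{q+2})^{\lambda_0}(\sqrt r)^{1-\lambda_0}$, Lemma~\ref{rough}(1), applied on $Z_i$ at the point $y$, yields \eqref{component} at $p$.

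Note also that $v_{i,r}\to u$ at every point of $Z_i$. This follows from \eqref{estimates} and \eqref{hartogs}, because $u$ is the infimum of its continuous majorants.

\medskip
\noindent\emph{Step 2: intersections on which $\theta\not\equiv0$.} Let $S$ be a connected component of $Z_i\cap Z_j$, where $i\neq j$. It is a compact K\"ahler manifold, possibly a point. We first check that \eqref{equation} can be restricted to $S$. In a coordinate chart of $Z_i$, convolve both sides with a radial mollifier. The mollifications of $v_{i,r}$ converge locally uniformly. Those of $u$ are bounded and converge at every point, since $u$ is $\theta$-psh. As $\theta$ is continuous, the mollified coefficients of $(v_{i,r}-u)\theta$ also converge boundedly at every point. Restricting to $S$ and passing to the limit gives \eqref{equation} on $S$.

The difference $w=v_{i,r}-v_{j,r}$ thus satisfies $dd^cw=\beta w\theta$ on $S$. Suppose that $\theta\not\equiv0$ on $S$. With the notation of Lemma~\ref{resolvent} for $S$, integration by parts gives $\mathcal E(w,w)+\beta\int w^2d\nu=0$. Hence $v_{i,r}=v_{j,r}$ on $S$.

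\medskip
\noindent\emph{Step 3: intersections on which $\theta\equiv0$.} Let $\mathcal D$ be the vector space of families $(w_i)$, $w_i\in C^1(Z_i)$, with these two properties:
\begin{itemize}
\item $-C\theta\leq dd^cw_i\leq C\theta$ for some $C>0$ and all $i$;
\item $w_i=w_j$ on each component of $Z_i\cap Z_j$ on which $\theta\not\equiv0$.
\end{itemize}
On each remaining component of $Z_i\cap Z_j$, the functions $w_i$ and $w_j$ are plurisubharmonic, hence constant. The differences of these constants define a linear map $J$ from $\mathcal D$ to a finite-dimensional space. Fix a linear right inverse $T\colon J(\mathcal D)\to\mathcal D$.

By Step 2, the family $(v_{i,r})_i$ belongs to $\mathcal D$. Its image under $J$ tends to zero, because all the $v_{i,r}$ converge pointwise to the same function $u$. Let $(w_{i,r})_i=TJ\big((v_{i,r})_i\big)$. Since $J(\mathcal D)$ has finite dimension, there are numbers $\eps_r\to0$ with
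$$
\|w_{i,r}\|_{C^1}\leq\eps_r\quad\text{and}\quad dd^cw_{i,r}\leq\eps_r\theta.
$$
The functions $(v_{i,r}-w_{i,r})/(1+\eps_r)$ are therefore $\theta$-psh, and they agree on all the intersections. They define a $\theta$-psh function $v_r$ on $Z$, with $v_r=v_{i,r}+o(1)$ uniformly on $Z_i$. Its Lipschitz constant is $O(r^{-q-1})$ on each component, and so on $Z$, because the components meet transversally. By \eqref{estimates} and \eqref{component}, Definition~\ref{well} is satisfied with $N=q+1$.
\end{proof}

\section{Proof of Theorem \ref{approximation}}\label{S4}

\noindent\emph{Proof of} (1). If $\Nul$ is empty, the class is K\"ahler \cite{CT} and the result is known \cite{Dem,BK}. So let $\Nul\neq\varnothing$. By \cite[Theorem 1.1]{CT} and \cite[Theorem 3.17]{Boucksom}, the class $\{\theta\}$ contains a K\"ahler current with analytic singularities exactly along $\Nul$. Resolve them by a composition $\mu\colon X'\to X$ of blow-ups with smooth centers lying over $\Nul$, so that $Z=\mu^{-1}(\Nul)=\bigcup Z_i$ is a simple normal crossing divisor.

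The pullback of the current is $\sum b_i[Z_i]+R$, where $b_i>0$, the current $R$ has bounded potentials, and $R\geq\eps\mu^*\omega$ for some $\eps>0$. By \cite{Dem}, the class $\{R\}-\eps\{\mu^*\omega\}$ is nef. Also, $\{\mu^*\omega\}-\sum e_i\{Z_i\}$ is K\"ahler for suitable $e_i\geq0$. Hence $\{\mu^*\theta\}-\sum(b_i+\eps e_i)\{Z_i\}$ is K\"ahler, as required in Section~\ref{S2}.

Let $h$ be the function in the definition of analyticity on $\Nul$. The function $h\circ\mu$ on $Z$ is smooth on each component, so it extends to a smooth function $\tilde h$ on $X'$. Locally one uses the inclusion--exclusion formula with the coordinate projections onto the intersections of components, and then one takes a partition of unity. The form $\theta'=\mu^*\theta+dd^c\tilde h$ satisfies the assumptions of Theorem~\ref{divisor}.

The zero function is $\theta'$-psh on $Z$. As at the beginning of the proof of Theorem~\ref{transfer}, it follows that there is a continuous $\theta'$-psh function $W_0$ on $X'$. Given $u<f$, choose $C$ so large that the bounded $\theta'$-psh function
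$$
u'=\max\{u\circ\mu-\tilde h,\ W_0-C\}
$$
is smaller than $f'=f\circ\mu-\tilde h$. Theorems~\ref{divisor} and~\ref{transfer} provide a continuous $\theta'$-psh function $g'$ with $u'<g'<f'$. The function $g'+\tilde h$ is $\mu^*\theta$-psh, so it is constant on the fibers of $\mu$, which are compact and connected. It descends to a continuous function $g$ on $X$ with $u<g<f$. This function is $\theta$-psh outside $\Nul$, hence everywhere.

\medskip
\noindent\emph{Proof of} (2). Apply (1) to $P_\theta(f)<f+\eps$. The resulting function satisfies $g-\eps\leq P_\theta(f)<g$, by the definition of the envelope. So $P_\theta(f)$ is a uniform limit of continuous functions.

\medskip
\noindent\emph{Proof of} (3). This deduction is the one of \cite{EGZ09}. Let $\varphi$ be a Monge--Amp\`ere potential. By the stability estimate of Guedj and Zeriahi \cite[Proposition 5.2]{GZ}, there are $C,\gamma>0$ such that
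$$
\sup_X(w-\varphi)\leq C\|(w-\varphi)_+\|_{L^1}^\gamma
$$
for every $\theta$-psh function $w$ with $\sup w=0$. Take continuous functions $f_k>\varphi$ decreasing to $\varphi$, and put $g_0=f_1$. By (1), we can choose successively continuous $\theta$-psh functions $g_k$ with $\varphi<g_k<\min\{f_k,g_{k-1}\}$. They decrease to $\varphi$, and $\sup g_k$ decreases to $0$. The estimate, applied to $w=g_k-\sup g_k$, gives
$$
0\leq g_k-\varphi\leq\sup_Xg_k+C\|g_k-\varphi\|_{L^1}^\gamma.
$$
So the convergence is uniform, and $\varphi$ is continuous.

\medskip
\noindent\emph{The rank condition.} Assume that $\dim\Nul\leq2$ and that $\{\theta\}$ is analytic on $\Nul$. Let $\phi\colon Y\to\Nul$ be as in the definition. Put $V=\phi(Y)$, and let $\pi\colon\widetilde V\to V$ be a resolution. On a dense open subset of $Y$, the form $\theta_\phi$ is the pullback of $\theta_\pi$. So it suffices to show that $\theta_\pi^2=0$. This is clear if $\dim V\leq1$.

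Otherwise $V$ is a two-dimensional component of $\Nul$. Suppose that $\theta_\pi^2\not\equiv0$. Then $\theta_\pi$ is positive definite over some point $x\in V$ which lies on no other component of $\Nul$, and near which $\pi$ is an isomorphism. Since $\theta_\pi\geq0$, we get $\int_V\theta^2>0$, and $\int_\Gamma\theta>0$ for every irreducible curve $\Gamma\subset V$ through $x$. This contradicts $x\in\Nul$. \qed

\section{Proofs of Theorems \ref{threefolds} and \ref{curves}, and of Corollary \ref{keel}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{threefolds}]
The class of $\theta$ is nef and big, and $\dim\Nul\leq2$. The choice $h=0$ shows that it is analytic on $\Nul$. Up to an additive constant, a bounded solution is a Monge--Amp\`ere potential. So Theorem~\ref{approximation} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
$(1)\implies(2)$: Let $h$ be the restriction to $\Nul$ of a bounded $\theta$-psh function. On the normalization of a component $\Gamma$ of $\Nul$, the measure $\theta+dd^ch$ is positive and has mass $\int_\Gamma\theta=0$. So it vanishes, and $h$ is smooth there.

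$(2)\implies(3)$: A holomorphic map $\phi$ from a compact connected manifold into $\Nul$ is either constant or lifts to the normalization of a component. In both cases $h\circ\phi$ is smooth and $\theta_\phi=0$. So Theorem~\ref{approximation} applies.

$(3)\implies(1)$ holds because Monge--Amp\`ere potentials exist. Finally, if $\theta\geq0$, then the zero function is $\theta$-psh.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{keel}]
Give $L$ a Hermitian metric with curvature $\theta$. For some $k\geq1$ there are finitely many sections $\sigma_j$ of $L^k|_{\Nul}$ with no common zero. Put $h=\frac1{2k}\log\sum_j|\sigma_j|^2$. Each form $k\theta_\phi$ is the pullback of the Fubini--Study form by a holomorphic map, so it is real-analytic and semipositive. Since $\dim\Nul\leq2$, Theorem~\ref{approximation} applies.
\end{proof}

The classes in Theorem~\ref{threefolds} need not come from K\"ahler spaces. Let $E$ be an elliptic curve, $Q$ a unitary flat line bundle on $E$ of infinite order, and $G$ an ample line bundle on $E$. On the bundle of one-dimensional quotients $X=\mathbb P(\mathcal O\oplus Q\oplus G)$, the tautological line bundle has a metric with local weights
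$$
\tfrac12\log\big(|z_0|^2+|z_1|^2+e^{|w|^2}|z_2|^2\big),
$$
where $w$ is a suitable flat coordinate on $E$. Its curvature $\theta$ is real-analytic and semipositive, and it is positive definite outside the surface $S=\{z_2=0\}$. On $S$ it has rank one, and its kernel is a foliation with only two compact leaves. Suppose that $\{\theta\}$ were the pullback of a K\"ahler class by a holomorphic map. As $\int_S\theta^2=0$, the fibers of that map would cover $S$ by compact curves on which $\theta$ vanishes. All of them would be leaves, which is impossible.

We close with the limits of the method. Analyticity was used only to know that $\theta$, on each $Z_i$, either vanishes identically or vanishes to finite order at every point. If $\theta$ vanishes on a nonempty open subset of $Z_i$ without vanishing identically, the solutions of \eqref{equation} are pluriharmonic on that subset and need not converge to $u$. This does no harm when the class has a better representative on $\Nul$. Our argument does not decide continuity for smooth semipositive forms on threefolds whose class has no such representative.

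\end{document}
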